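\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
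\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Closed formulas for the Kronecker realization in higher depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann, K\"uhn and Matthes attach to a solution of the Fay identity a realization of the formal double Eisenstein space, given by a finite sum of products and divided differences. We determine the exact range of depths in which formulas of this kind exist. In depth three we give one for every Fay solution with the required polar part. In depth four we prove that there is none for the Kronecker function, whatever is chosen in depths two and three. Likewise, no solution of the double shuffle equations with the Bernoulli numbers in depth one has such a formula in depth four. The obstruction is the nonzero class in $H^3(\SL_4(\Z),\Q)$.
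\end{abstract}

\maketitle

\section{Introduction}

The \emph{multiple zeta values} of depth $r$ are the numbers
\[
\zeta(k_1,\dots,k_r)=\sum_{m_1>\dots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_1\geq2).
\]
Their products can be expanded in two ways, which leads to the \emph{double shuffle equations}. These equations also have rational solutions, in which $\zeta(k)$ is replaced by $-B_k/2k!$ for even $k$ and by $0$ for odd $k$. Writing one down is much harder than proving that one exists. In depth two, Gangl, Kaneko and Zagier \cite{GKZ} found the \emph{Bernoulli realization}, whose generating series is a sum of products and divided differences of $\frac1{2X}-\frac14\coth\frac X2$. Brown \cite{Br} gave an explicit solution up to depth three.

Bachmann, K\"uhn and Matthes \cite{BKM} lifted the Bernoulli realization to quasimodular forms. Let $\B_1\in A[[X,Y]]$ be odd, where $A$ is a commutative $\Q$-algebra, and suppose that $\F=\B_1-\frac12\left(\frac1X+\frac1Y\right)$ satisfies the \emph{Fay identity}
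\begin{equation}\label{eq:fay}
\F\binom{X_1}{Y_1}\F\binom{X_2}{Y_2}=\F\binom{X_1-X_2}{Y_1}\F\binom{X_2}{Y_1+Y_2}+\F\binom{X_2-X_1}{Y_2}\F\binom{X_1}{Y_1+Y_2}.
\end{equation}
Then a certain sum $\B_2$ of two products and six divided differences of $\B_1$ realizes the formal double Eisenstein space \cite[Theorem 3.3, Corollary 3.4]{BKM}. The \emph{Kronecker realization} is the case where $\F$ is the Kronecker function
\[
\K_q\binom XY=-\frac12\sum_{m\geq0}\frac{e^{-X-mY}q^m}{1-q^me^{-X}}+\frac12\sum_{m\geq0}\frac{e^{Y+mX}q^m}{1-q^me^{Y}}\,.
\]
This function is odd and symmetric in $X,Y$, and its Laurent coefficients lie in the ring $\widetilde{\mathcal M}=\Q[G_2,G_4,G_6]$ of quasimodular forms.

The equations have since been extended to all depths by Bachmann and van Ittersum \cite{BI}, in the algebra of formal multiple Eisenstein series. Bachmann and Burmester realized this algebra in $\Q[[q]]$ \cite{BB1}, and recently proved that it has $\widetilde{\mathcal M}$ as a tensor factor \cite[Theorem B]{BB2}. Hence quasimodular realizations exist in every depth. The splitting is not canonical, however, and gives no formula in terms of $\K_q$. One would like to continue the formula for $\B_2$ itself, that is, to find solutions in which $\B_r$ is a finite linear combination of $\GL_r(\Z)$-translates of products
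\begin{equation}\label{eq:shape}
f_1\binom{X_1}{Y_1}\cdots f_r\binom{X_r}{Y_r},\qquad f_i\in\Big\{\F,\ \frac1X,\ \frac1Y\Big\}.
\end{equation}

In this paper we show that, for the Kronecker function, \emph{this is possible up to depth three and no further}. Theorem \ref{thm:three} gives an explicit $\B_3$ for every $\F$ as above. For $\F=\K_q$ it is quasimodular, swap invariant and compatible with $q\frac d{dq}$. Theorem \ref{thm:four} shows that there is no such solution in depth four. This holds for every choice of $\B_2$ and $\B_3$ of this shape, and even if the factors may involve derivatives and powers of $\K_q$ and quasimodular coefficients. Theorem \ref{thm:bernoulli} proves the corresponding statement for the classical double shuffle equations and the cotangent. These two theorems make no claim about formulas of other kinds, for instance those involving integrals or infinite sums.

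The reason for the failure is topological. The terms of $\B_4$ with four factors $\K_q$ define an element of the Steinberg module of $\GL_4(\Z)$, to which we attach an invariant in a one-dimensional homology group. The absence of poles in $Y$ forces one value of this invariant, and the absence of poles in $X$ forces a different one.

Several ingredients come from earlier work. We use \'Ecalle's theory of bimoulds \cite{E1}, which Bachmann and Kawamura \cite{BKa} applied to the linearized form of the present equations. Lemma \ref{lem:inversion} is a version of the parity argument of \cite{IKZ}. The comparison solution in Lemma \ref{lem:G} is modelled on \'Ecalle's polar and trigonometric bisymmetral bimoulds, and it is known that natural polar solutions begin to differ in depth four \cite{E2,MT}. The link between double shuffle equations and the cohomology of $\GL_r(\Z)$ is due to Goncharov \cite{Go}, whose use of the Voronoi complex suggested the cycle in Section \ref{sec:homology}.

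\section{Realizations of higher depth}

A \emph{bimould} is a sequence $M=(M_r)_{r\geq0}$, where $M_r$ is a function or series in $r$ letters $w_i=\binom{X_i}{Y_i}$. Products, commutators and exponentials of bimoulds refer to
\[
(MN)(w_1,\dots,w_r)=\sum_{i=0}^rM(w_1,\dots,w_i)\,N(w_{i+1},\dots,w_r).
\]
The group $\GL_r(\Z)$ acts in depth $r$ by $(f|\gamma)(X,Y)=f(\gamma X,{}^t\gamma^{-1}Y)$. We say that $M$ \emph{has parity} if $M_r(-X,-Y)=(-1)^rM_r(X,Y)$ for all $r$. The \emph{swap} is the involution
\[
M^\sigma\binom{X_1,\dots,X_r}{Y_1,\dots,Y_r}=M\binom{Y_1+\dots+Y_r,\ \dots,\ Y_1+Y_2,\ Y_1}{X_r,\ X_{r-1}-X_r,\ \dots,\ X_1-X_2}.
\]
If $M$ is independent of $X$ and $N$ is independent of $Y$, then $(MN)^\sigma=N^\sigma M^\sigma$.

A bimould with $M_0=1$ is \emph{symmetral} if $M(\mathbf w)M(\mathbf w')$ is the sum of $M$ over the shuffles of the words $\mathbf w,\mathbf w'$. It is \emph{symmetril} if the same holds for the stuffles $\mathbf w*\mathbf w'$, where a merged letter is evaluated by
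\[
M(\dots,w_i\diamond w_j,\dots)=\frac{M\big(\dots,\binom{X_i}{Y_i+Y_j},\dots\big)-M\big(\dots,\binom{X_j}{Y_i+Y_j},\dots\big)}{X_i-X_j}\,.
\]
Both classes are groups under the product. The logarithms of their elements, for which the sums vanish on nonempty words, are called \emph{alternal} and \emph{alternil}. We call $M$ \emph{bisymmetral} (resp.\ \emph{bialternal}) if both $M$ and $M^\sigma$ are symmetral (resp.\ alternal). In depth $r$, to be bialternal is to be killed by the shuffle sums in $X_1,\dots,X_r$ and by those in $X_r,X_{r-1}-X_r,\dots,X_1-X_2$. These sums lie in $\Z[\GL_r(\Z)]$, so the notion makes sense in any $\GL_r(\Z)$-module.

\begin{definition}
A \emph{realization of depth $n$} over $A$ consists of $\B_0=1$ and power series $\B_r\in A[[X_1,Y_1,\dots,X_r,Y_r]]$, $1\leq r\leq n$, such that $\B$ and $\B^\sigma$ are symmetril up to depth $n$.
\end{definition}

For $n=2$ these are the equations of the formal double Eisenstein space, with its product symbols sent to actual products. The swap invariant solutions in all depths are the realizations of the algebra of \cite{BI}.

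\begin{definition}\label{def:closed}
Give $1/X$ and $1/Y$ weight $1$, the function $\partial_X^i\partial_Y^j\K_q$ weight $1+i+j$, and $G_k$ weight $k$. A series of depth $r$ is \emph{closed} if it is a $\Q[\GL_r(\Z)]$-linear combination of products $f_1(w_1)\cdots f_r(w_r)$, where the $f_i$ are monomials in these quantities whose weights add up to $r$. A realization over $\widetilde{\mathcal M}$ is \emph{closed} if all its components are.
\end{definition}

This includes \eqref{eq:shape} for $\F=\K_q$. Products, swaps and the divided differences above preserve closedness, and the Kronecker realization of \cite{BKM} is closed.

We recall what we need from \'Ecalle's theory. For a word $\mathbf b$, let $\mathbf b-X_k$ be obtained by subtracting $X_k$ from all its upper entries. Let $w_k^{\mathbf b}$ be obtained from $w_k$ by adding all lower entries of $\mathbf b$ to $Y_k$. For a bimould $\psi$ with $\psi_0=0$, put
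\[
(\cD_\psi M)(\mathbf w)=(M\psi)(\mathbf w)+\Big(\sum_{\mathbf w=\mathbf a\mathbf bw_k\mathbf c}-\sum_{\mathbf w=\mathbf aw_k\mathbf b\mathbf c}\Big)M(\mathbf a\,w_k^{\mathbf b}\,\mathbf c)\,\psi(\mathbf b-X_k).
\]
This is \'Ecalle's $\operatorname{preari}(M,\psi)$. Each term is a $\GL_r(\Z)$-translate of a product $M_i\psi_{r-i}$.

\begin{proposition}[\'Ecalle]\label{prop:ecalle}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The operators $\cD_\psi$ form a Lie algebra. If $\psi$ is alternal, then $\exp(\cD_\psi)$ preserves symmetrality and $M\mapsto\cD_\psi M-M\psi$ preserves alternality.
\item If $\psi$ is bialternal and concentrated in depth two, then it is even and $(\cD_\psi M)^\sigma=\cD_{\psi^\sigma}M^\sigma$.
\item There is an alternal $p$, with $p_1=1/(2Y_1)$ and $p_r$ a homogeneous rational function of degree $-r$ in $Y$ with poles on rational hyperplanes, such that $\cP=\exp(\cD_p)$ has the following property: $M^\sigma$ is symmetral if and only if $(\cP M)^\sigma$ is symmetril.
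\end{enumerate}
\end{proposition}

These statements are from \cite{E1}, and proofs are in \cite{Sc,Ko,Ka}. In the notation used there, $\cP M=\operatorname{fragari}(M,\mathit{pal})$. Part (iii) combines the identity $(\cP M)^\sigma=\operatorname{ganit}_{\mathit{pic}}\operatorname{fragari}(M^\sigma,\mathit{pil})$, the symmetrality of $\mathit{pal}$ and $\mathit{pil}$, and the fact that $\operatorname{ganit}_{\mathit{pic}}$ is a bijection from symmetral to symmetril bimoulds. All of these rest on identities between finite sums of substitution operators. They therefore hold up to any given depth, and for all the spaces of functions used below.

\begin{lemma}\label{lem:conj}
If $\psi$ is alternal and independent of $X$, then $\exp(\cD_\psi)$ preserves symmetrility.
\end{lemma}
\begin{proof}
Write $(\cD_\psi M)(\mathbf w)=M(d\mathbf w)$. It suffices to show that $d$ is a derivation for $*$. A term of $d(\mathbf w*\mathbf w')$ deletes a block $\mathbf b$ from a stuffle. The lower entries of $\mathbf b$ are added to the next letter with sign $+$ (or discarded, at the right end), or to the previous letter with sign $-$. A block containing a merged letter contributes the divided difference of a constant. The remaining blocks that meet both words cancel by alternality. So $\mathbf b$ is a block of one word, say $\mathbf w$.

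Fix the stuffle that is left after the deletion. Then $\mathbf b$ can be reinserted in any gap between its two neighbours in $\mathbf w$, a missing neighbour being replaced by the end of the word. The sum over these gaps telescopes to the terms in which $\mathbf b$ is absorbed by these neighbours. These are the terms of $d\mathbf w*\mathbf w'$.
\end{proof}

\section{Constructing realizations in depth three}

Put $X_0=0$ and $Y_0=-Y_1-Y_2-Y_3$. For a function $f$ of depth three and a permutation $abcd$ of $0123$, write
\[
f[abcd]=f\binom{X_b-X_a,\ X_c-X_a,\ X_d-X_a}{Y_b,\ Y_c,\ Y_d},\qquad \operatorname{sh}f=f[0123]+f[0213]+f[0231].
\]

\begin{lemma}\label{lem:inversion}
Let $f$ be odd, let $\fR=\operatorname{sh}f$ and $\fR'=\operatorname{sh}(f^\sigma)$, and put $\fN=(\fR'-\fR'[0321])^\sigma$. Then
\begin{equation}\label{eq:three}
\begin{split}
2f={}&\fR[0123]+\fR[2103]+\fR[1230]-\fR[1032]\\
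&+\fN[0123]-\fN[2103]-\fN[0213]-\fN[0231].
\end{split}
\end{equation}
In particular, an odd bialternal element of a $\Q[\GL_3(\Z)]$-module is zero.
\end{lemma}
\begin{proof}
We have $\fR-\fR[0321]=f-f[0321]$, and likewise for $f^\sigma$. Hence
\[
\fN=f-f\binom{X_1,\ X_1-X_3,\ X_1-X_2}{Y_1+Y_2+Y_3,\ -Y_3,\ -Y_2}=f+f[1032],
\]
so that $\fN[abcd]=f[abcd]+f[badc]$. It follows that
\begin{align*}
\fR[0123]+\fR[2103]-\fN[0213]-\fN[0231]&=f[0123]+f[2103],\\
\fR[1230]-\fR[1032]+\fN[0123]-\fN[2103]&=f[0123]-f[2103].
\end{align*}
Add these equations. The whole computation takes place in the group ring.
\end{proof}

To see that the equations in depth three can be solved at all, we first allow poles.

\begin{lemma}\label{lem:transport}
The map $\cT S=\cP\big((\cP S^\sigma)^\sigma\big)$ is a bijection from bisymmetral bimoulds to bimoulds that are symmetril with symmetril swap. It preserves parity, and $(\cT S)_1=S_1+\frac12\left(\frac1X+\frac1Y\right)$.
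\end{lemma}
\begin{proof}
Let $M=(\cP S^\sigma)^\sigma$. By Proposition \ref{prop:ecalle}(iii), $S$ is symmetral if and only if $M$ is symmetril. By Lemma \ref{lem:conj}, this holds if and only if $\cP M$ is symmetril. By (i), $S^\sigma$ is symmetral if and only if $M^\sigma$ is. By (iii), this holds if and only if $(\cP M)^\sigma$ is symmetril. The last assertions follow from the form of $p$.
\end{proof}

We can now state the main result of this section. It applies in particular to the series $\B_2$ of \cite[Corollary 3.4]{BKM}, which is even.

\begin{theorem}\label{thm:three}
Let $\B_1\in A[[X,Y]]$ be odd and such that $\F=\B_1-\frac12\left(\frac1X+\frac1Y\right)$ satisfies \eqref{eq:fay}. Let $(\B_1,\B_2)$ be a realization of depth two with $\B_2$ even. Then there is exactly one odd power series $\B_3$ that extends it to a realization of depth three. It is the series $f$ given by \eqref{eq:three}, where
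\[
\fR=\B_1(w_1)\B_2(w_2,w_3)-\B_2(w_1\diamond w_2,w_3)-\B_2(w_2,w_1\diamond w_3)
\]
and $\fR'$ is the same expression in $\B_1^\sigma$ and $\B_2^\sigma$.
\end{theorem}
\begin{proof}
The equations in depth three are $\operatorname{sh}\B_3=\fR$ and $\operatorname{sh}(\B_3^\sigma)=\fR'$, and their right-hand sides are power series. By Lemma \ref{lem:inversion}, any odd solution, even one that is allowed poles on hyperplanes, is the power series \eqref{eq:three}. By Lemma \ref{lem:transport}, it therefore suffices to extend $S=\cT^{-1}\B$, which is bisymmetral up to depth two and has $S_1=\F$, by an odd term of depth three.

Let $\mathfrak E=\F\binom{X_1-X_2}{Y_1}\F\binom{X_2}{Y_1+Y_2}$. The Fay identity says that $\mathfrak E-\frac12\F^2$ is alternal. Hence
\[
S^0=\exp\big(\tfrac13\mathfrak E-\tfrac16\F^2\big)\exp(\F)=1+\F+\tfrac13(\mathfrak E+\F^2)+\tfrac13\mathfrak E\F+\cdots
\]
is symmetral. The swap sends $\F^2$, $\mathfrak E$, $\mathfrak E\F$ to the expressions $\mathfrak E$, $\F^2$, $\mathfrak E\F$ formed with $\F^\sigma$. Since $\F$ is odd, it also sends \eqref{eq:fay} to the Fay identity for $\F^\sigma$. So $S^0$ is bisymmetral up to depth three.

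Now $\chi=S_2-S_2^0$ is bialternal. By Proposition \ref{prop:ecalle}, $\exp(\cD_\chi)S^0$ is bisymmetral up to depth three. It has parity and agrees with $S$ up to depth two.
\end{proof}

\begin{corollary}\label{cor:kronecker}
The Kronecker realization extends to a closed, swap invariant realization of depth three. The coefficients of degree $k-3$ of $\B_3$ are quasimodular of weight $k$, and
\[
q\frac d{dq}\B_3=\sum_{i=1}^3\frac{\partial^2\B_3}{\partial X_i\,\partial Y_i}\,.
\]
\end{corollary}
\begin{proof}
Closedness and the weights are read off from \eqref{eq:three}. The swap fixes $\B_1$ and interchanges the eight terms of $\B_2$ in pairs, so $\B_3^\sigma=\B_3$ by uniqueness. The differential equation holds in depths one and two by \cite[\S3]{BKM}. It passes to $\B_3$ because $\sum\partial_{X_i}\partial_{Y_i}$ is a derivation of bimoulds that commutes with the group action, the swap and the divided differences.
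\end{proof}

\section{Bialternal elements and the homology of $\GL_4(\Z)$}\label{sec:homology}

Let $C_r^{\leq k}$ be the $\Q$-span of the $\GL_r(\Z)$-translates of $\sgn X_1\cdots\sgn X_j$, $0\leq j\leq k$, and put $C_r=C_r^{\leq r}$. We regard these as functions on $\R^r$ defined outside finitely many hyperplanes. For a linear form $\ell$, the \emph{jump} $J_\ell f$ is the function on $\ker\ell$ equal to half the difference of the limits of $f$ from the sides $\ell>0$ and $\ell<0$. Let $e=\frac1X+\frac1Y$, which satisfies \eqref{eq:fay}, and let $\cS_r$ be the span of the translates of $e(w_1)\cdots e(w_r)$. These spaces are stable under products and the swap. Finally, let $\St_r$ be the rational Steinberg module.

\begin{lemma}\label{lem:top}
We have $\cS_r\cong\St_r\otimes\det$. There is an equivariant surjection $\tp\colon C_r\to\cS_r$ that sends $\sgn X_1\cdots\sgn X_r$ to $e(w_1)\cdots e(w_r)$ and kills $C_r^{\leq r-1}$. Its kernel consists of the functions whose $r$-fold jumps all vanish.
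\end{lemma}
\begin{proof}
Given $f\in C_r$, assign to the flag cut out by an integral basis $\ell_1,\dots,\ell_r$ the number $\det(\ell_1,\dots,\ell_r)J_{\ell_r}\cdots J_{\ell_1}f$. This kills $C_r^{\leq r-1}$ and sends $\sgn X_1\cdots\sgn X_r$ to the standard apartment, so it defines a map $C_r\to\St_r\otimes\det$.

By Bykovskii's theorem \cite{By}, $\St_r\otimes\det$ is presented by symbols $\langle\ell_1,\dots,\ell_r\rangle$, one for each integral basis, which are symmetric, odd in each entry, and satisfy
\[
\langle\ell_1,\ell_2,\dots\rangle=\langle\ell_1+\ell_2,\ell_2,\dots\rangle+\langle\ell_1,\ell_1+\ell_2,\dots\rangle.
\]
For the translates of $e(w_1)\cdots e(w_r)$ this relation is \eqref{eq:fay}, so we get a surjection $\St_r\otimes\det\to\cS_r$. It is injective, because the iterated residues of the $Y$-free part recover the coefficients of the flags.
\end{proof}

In depth $r$ we use the coordinates $x_0=0$ and $x_i=X_{r+1-i}$. For the rest of this section let $r=4$ and $\Gamma=\GL_4(\Z)$. We regard $(x_j)_{j\in\Z/5}$ as a point of $\R^5$ modulo translation and put $u_j=x_j-x_{j-1}$. Bialternality then refers to the shuffles of $x_1,\dots,x_4$ and of $u_1,\dots,u_4$.

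Let $K_\bullet$ be the complex of alternating $\Q$-chains on the set of positive definite rational quadratic forms up to scaling. Stabilizers are finite, so it is a projective resolution of $\Q$. For a $\Q[\Gamma]$-module $M$, let $K_\bullet(M)$ be the quotient of $M\otimes K_\bullet$ by the relations $f|\gamma\otimes z|\gamma=\det(\gamma)\,f\otimes z$. Its homology is $H_\bullet(\Gamma,M\otimes\det)$. We shall use
\[
\mathcal H=H_3(K_\bullet(\cS_4))=H_3(\Gamma,\St_4).
\]
This is a quotient of $H_3(\SL_4(\Z),\St_4)$. The latter is $H^3(\SL_4(\Z),\Q)$ by Borel--Serre duality \cite{BS}, which has dimension one by Lee and Szczarba \cite{LS}. Thus
\begin{equation}\label{eq:dim}
\dim_\Q\mathcal H\leq1 .
\end{equation}

Let $\tau\in\Gamma$ be the rotation $x_j\mapsto x_{j+1}$. Consider the positive definite forms
\[
Q_x=\sum_{i<j}(x_i-x_j)^2,\qquad Q_u=\sum_ju_j^2,\qquad D=u_0^2+u_2^2+u_3^2+(u_4-u_1)^2,\qquad D'=D|\tau,
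\]
and the simplex $\Delta=(Q_u,Q_x,D,D')$. With $\bar x=(x_1+x_3)/2$ we also have
\begin{equation}\label{eq:D}
\tfrac12D=(x_0-\bar x)^2+(x_2-\bar x)^2+(x_4-\bar x)^2+(x_1-\bar x)^2 .
\end{equation}
Let $N_x$ be the sum of the four cyclic permutations of $x_1,x_2,x_3,x_4$, and let $N_u$ be the sum of those of $u_4,u_0,u_1,u_2$.

\begin{lemma}\label{lem:cycle}
If $f\in M$ is $\tau$-invariant, then
\begin{equation}\label{eq:boundary}
\begin{split}
\partial(f\otimes\Delta)&=f\otimes(Q_x,D,D')-f\otimes(Q_u,D,D')\\
&=\tfrac14f|N_x\otimes(Q_x,D,D')-\tfrac14f|N_u\otimes(Q_u,D,D'),
\end{split}
\end{equation}
where the second equality holds term by term. If $f$ is bialternal, then $f\otimes\Delta$ is a cycle. Denote its class by $[f]$. For bialternal $f\in\cS_4$ we have $[f]=0$ if and only if $[f^\sigma]=0$.
\end{lemma}
\begin{proof}
The rotation $\tau$ has determinant $1$ and fixes $Q_x$ and $Q_u$, so the two faces containing both forms cancel. The $4$-cycle in $N_x$ has determinant $-1$, fixes $Q_x$, and interchanges $D$ and $D'$ by \eqref{eq:D}. The same is true of the $4$-cycle in $N_u$ and the form $Q_u$. This proves \eqref{eq:boundary}.

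An alternal element of depth four changes sign under reversal and has vanishing cyclic sum, as every Lie polynomial of degree four does. The two reversals are $x_j\mapsto x_{-j}$ and $x_j\mapsto-x_{4-j}$, and their product generates $\langle-1,\tau\rangle$. So a bialternal $f$ is $\tau$-invariant and is killed by $N_x$ and $N_u$.

The swap on $\cS_4$ is semilinear for a conjugate of the automorphism $\gamma\mapsto{}^t\gamma^{-1}$. So is the map that sends a form to its dual form evaluated at $Y_i=u_i$. Together they induce an automorphism of $\mathcal H$. The second map interchanges $Q_x$ and $Q_u$. By \eqref{eq:D} it sends $D$ to $u_0^2+u_1^2+u_3^2+(u_4-u_2)^2=D|\tau^3$, and similarly $D'$ to $D|\tau^2$. Thus it sends $\Delta$ to $\Delta|\tau^2$, and the automorphism sends $[f]$ to $[f^\sigma]$.
\end{proof}

We now construct an element with nonzero class. Let $a$ be the bimould equal to $1$ in depth one and to $0$ in all other depths. On bimoulds independent of $X$, let $R$ be multiplication by $\sgn(Y_1+\dots+Y_r)$. Every expression formed from $a$ by commutators and $R$ is alternal. Put
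\begin{gather*}
E=Ra=\sgn Y,\qquad c=[E,a],\qquad k=[Rc,E]-R[E,c],\\
\theta=\big(R[Rc,c]+R[k,a]+[k,E]\big)^\sigma\in C_4 .
\end{gather*}
Here the swap just substitutes $u_i$ for $Y_i$. With $\varepsilon_j=\sgn u_j$ and $\eta_j=\sgn(u_j+u_{j+1})$, expanding the commutators gives
\[
\theta=\sum_{j\in\Z/5}\varepsilon_j(\varepsilon_{j+1}-\varepsilon_{j+2})(\varepsilon_{j+3}-\varepsilon_{j+4})(\eta_{j+3}-\eta_{j+1}).
\]
So $\theta$ is $\tau$-invariant and $\theta|N_u=0$.

\begin{proposition}\label{prop:class}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The chain $\tp(\theta)\otimes\Delta$ is a cycle, and its class $[\tp\theta]\in\mathcal H$ is not zero.
\item If $f\in C_4/\Q$ is bialternal, then $[\tp f]=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first define a linear form on $\mathcal H$. Let $\ell,m$ be part of an integral basis of linear forms. For a quadratic form $Q$, let $v_Q$ be the point where $Q$ is minimal on the affine plane $\{\ell=0,\,m=1\}$. Let $\mu_Q$ denote the mean over the $Q$-unit circle in $\{\ell=m=0\}$. Put
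\[
\Ar_{\ell,m}(Q_0,Q_1,Q_2)=\det(v_{Q_1}-v_{Q_0},\,v_{Q_2}-v_{Q_0}),
\]
computed in two coordinates that complete $\ell,m$ to an integral basis oriented like $x_1,\dots,x_4$. For $f\in C_4$ define
\[
\alpha\big(f\otimes(Q_0,Q_1,Q_2)\big)=\sum\ \Ar_{\ell,m}(Q_0,Q_1,Q_2)\cdot\frac13\sum_{i=0}^2\mu_{Q_i}(J_mJ_\ell f).
\]
The outer sum runs over the flags $\{\ell=0\}\supset\{\ell=m=0\}$ and is finite. Both factors are odd in $\ell$ and in $m$ and invariant under $m\mapsto m+\ell$, so each term depends only on the flag. We obtain a linear map $\alpha\colon K_2(C_4/\Q)\to\R$.

Suppose that $\tp f=0$. Then all double jumps of $J_mJ_\ell f$ vanish, so its even part is constant and its mean does not depend on $Q$. Since $\Ar_{\ell,m}$ vanishes on boundaries, $\alpha\partial$ kills $f\otimes K_3$. Hence $\alpha\partial$ descends to $K_3(\cS_4)$. It kills boundaries because $\tp$ is onto, so it induces a map $\nu\colon\mathcal H\to\R$. In the situation of (ii), $f\otimes\Delta$ is a cycle in $K_3(C_4/\Q)$, and therefore $\nu[\tp f]=0$. By \eqref{eq:dim}, both assertions will follow once we show that $[\tp\theta]$ is defined and $\nu[\tp\theta]\neq0$.

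Let $h=\sum_j\eta_j(\varepsilon_j-\varepsilon_{j+1})\in C_4^{\leq2}$. The function $(\theta+h)/12$ depends only on the relative order of $x_0,\dots,x_4$. It is even, is invariant under rotation, and changes sign under reflection. It is thus determined by the following values at $x_0x_1x_2x_3x_4$:
\[
\begin{array}{cccccc}
12345&12354&12435&12453&12534&12543\\
0&1&-2&0&-1&1\\ \hline
13245&13254&13425&13524&14235&14325\\
2&-1&-1&0&1&0
\end{array}
\]
The operator $N_x$ inserts $x_0$ into the four gaps of the cyclic word $x_1x_2x_3x_4$. By symmetry it is enough to take $x_0\in\{3,4,5\}$ and three cyclic words in each case, and all nine sums vanish. So $(\theta+h)|N_x=0$. As $\tp h=0$, equation \eqref{eq:boundary} shows that $\tp(\theta)\otimes\Delta$ is a cycle and that
\[
\nu[\tp\theta]=-\alpha\big(h\otimes(Q_x,D,D')\big).
\]

The $j$-th term of $h$ involves only $x_{j-1},x_j,x_{j+1}$. For $i\in\{j-1,j,j+1\}$, consider the plane on which $x_i=1$ and the other two of these variables vanish. Let $A_j(i)$ be the determinant $\Ar(Q_x,D,D')$ on this plane, in the coordinates $(x_{j+2},x_{j+3})$. By the definition of $\alpha$, the $j$-th term contributes $A_j(j-1)-2A_j(j)+A_j(j+1)$.

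Put $\xi_i=x_i-\frac13$. At the minimum of $Q_x$, both free $\xi$'s vanish. The minimum of $D$ is read off from \eqref{eq:D}. If $x_1$ and $x_3$ are both fixed, then both free $\xi$'s equal $(\xi_1+\xi_3)/2$. If just one of them is fixed, then $\xi_1+\xi_3=0$ and the other free $\xi$ vanishes. For $D'$, replace the indices $1,3$ by $2,4$. This gives
\[
\begin{array}{c|ccccc}
j&1&2&3&4&0\\ \hline
A_j&\xi_1\xi_2&-\xi_2^2/2&-\xi_3^2/2&\xi_3\xi_4&-\xi_1\xi_4\\
\text{contribution}&1/3&1/3&1/3&1/3&2/3
\end{array}
\]
Hence $\nu[\tp\theta]=-2$.
\end{proof}

\section{The obstruction in depth four}

When $X$ tends to infinity, a closed realization becomes an object of the following kind.

\begin{definition}\label{def:limit}
A \emph{limit solution} is a bimould $F$ with parity, with $F_r\in C_r[[Y_1,\dots,Y_r]]$ for $r\leq4$, such that
\begin{enumerate}[(a)]
\item $F$ is symmetral and $F^\sigma$ is symmetril up to depth four;
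\item $F_1=\sgn X-\frac23Y+O(Y^3)$;
\item the coefficients of the nonconstant monomials in $F_r$ lie in $C_r^{\leq r-1}$.
\end{enumerate}
We write $F_r^{(j)}$ for the part of $F_r$ of degree $j$ in $Y$ and call $r+j$ its \emph{level}. We put $\tp F_r=\tp F_r^{(0)}$.
\end{definition}

The equations in (a) are homogeneous for the level. We need one explicit solution in low levels.

\begin{lemma}\label{lem:G}
There is a bimould $G$ with parity that satisfies \textup{(b)} and \textup{(c)}, satisfies \textup{(a)} in levels at most three, and satisfies \textup{(a)} in level four modulo functions independent of $X$. Moreover, $\tp G_2$ is swap invariant and
\begin{equation}\label{eq:defect}
(\tp G_4)^\sigma-\tp G_4=-\tfrac1{90}\tp\theta .
\end{equation}
\end{lemma}
\begin{proof}
For $\phi$ of depth one, define alternal bimoulds by $t_1=\phi$, $t_{r+1}=\cD_{t_r}\phi-\phi\,t_r$ and
\[
\Omega(\phi)=\tfrac16t_2+\tfrac1{24}[[\phi,t_2],\phi]+\tfrac1{36}[t_3,\phi]-\tfrac1{180}t_4 .
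\]
Let $s=\sgn X$ and $s_{ij}=\sgn(x_j-x_i)$. The functions $s_{12}$ in depth two and $s_{12}s_{23}+\frac13$ in depth three are alternal. Hence so are
\[
\omega_3=\tfrac13[a,s_{12}]=\tfrac13(s_{12}-s_{23}),\qquad\omega_4=\tfrac3{10}[s,\omega_3]+\tfrac1{20}[a,s_{12}s_{23}+\tfrac13].
\]
In the notation of Section \ref{sec:homology}, put also
\[
\Omega'=\tfrac16Rc-\tfrac16[c,a]+\tfrac1{72}R[Rc,c]-\tfrac7{360}R[E,[E,c]]-\tfrac1{40}R[[c,a],a]+\tfrac7{40}[[c,a],E].
\]
Then $T=\exp(\Omega(s)+\omega_3+\omega_4)\exp(s)$ and $U=\exp(\Omega')\exp(E)$ are symmetral. We claim that, up to depth four and apart from a constant in depth four,
\begin{equation}\label{eq:TU}
T=(1+\tfrac13a^2)\,U^\sigma .
\end{equation}
This is an identity between functions of the relative order of at most five numbers. To verify it, expand both sides and apply the rule $s_{ik}s_{jk}=s_{ij}(s_{jk}-s_{ik})+1$, for $i<j<k$, as long as possible. In depths one, two and three both sides become
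\[
s_{01},\qquad\tfrac13s_{01}(s_{12}+s_{02})+\tfrac16,\qquad\tfrac13s_{01}s_{02}s_{23}+\tfrac16s_{01}+\tfrac13(s_{12}-s_{23}).
\]
In depth four both become, up to a constant,
\begin{align*}
&\tfrac1{45}s_{01}s_{12}\,(-s_{23}s_{34}-3s_{23}s_{04}+3s_{03}s_{34}-3s_{03}s_{04})\\
&+\tfrac1{45}s_{01}s_{02}\,(4s_{23}s_{34}+6s_{23}s_{04}+s_{03}s_{34}-s_{03}s_{04})\\
&+\tfrac1{90}s_{01}(5s_{02}+2s_{12}+25s_{23}-19s_{34}+3s_{04})+\tfrac1{90}s_{12}(3s_{23}-s_{34}+5s_{04})\\
&-\tfrac1{90}s_{23}(5s_{34}+11s_{04})+\tfrac1{30}s_{03}(s_{34}-s_{04}).
\end{align*}

Regard $X$ and $Y$ as bimoulds of depth one. Then $\lambda=X-\frac12a^2$ is alternil. As $U$ is symmetral and independent of $X$, it is symmetril. So $G^\sigma=U\exp(-\frac23\lambda)$ defines a bimould $G$ with symmetril swap. Modulo terms of level at least five, and terms of level four independent of $X$, equation \eqref{eq:TU} gives
\[
G\equiv(1-\tfrac23Y+\tfrac13a^2)\,U^\sigma\equiv\exp(-\tfrac23Y)\,T,
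\]
and the right-hand side is symmetral. Parity, (b) and (c) are clear, and $\tp G_2=\frac13(e^2+(e^2)^\sigma)$.

It remains to prove \eqref{eq:defect}. We have $\tp G=\tp U^\sigma$ and also $\tp G=\tp T=\exp(\Omega(e))\exp(e)$. The second expression shows that $(\tp G)^\sigma$ is the top of $(\exp(\Omega(E))\exp(E))^\sigma$. So the left-hand side of \eqref{eq:defect} is the top of $(\Omega(E)_4-\Omega'_4)^\sigma$. For $\phi=E$ we have $t_{r+1}=R[t_r,a]$. Modulo terms with fewer signs, we have $[RM,RN]\equiv R[RM,N]+R[M,RN]$. Put
\[
P_1=t_4,\qquad P_2=R[R[E,c],a],\qquad P_3=R[Rc,c],\qquad P_4=R[E,[E,c]].
\]
This rule and the Jacobi identity give
\[
[E,t_2]\equiv R[E,c]-t_3,\qquad[t_3,E]\equiv2P_1-P_2-P_3,\qquad[R[E,c],E]\equiv P_2-P_4 .
\]
Therefore $\theta^\sigma\equiv3P_1-5P_2+2P_4$, and
\[
\Omega(E)_4-\Omega_4'\equiv\big(-\tfrac1{30}P_1+\tfrac1{18}P_2+\tfrac1{72}P_3-\tfrac1{24}P_4\big)-\big(\tfrac1{72}P_3-\tfrac7{360}P_4\big)\equiv-\tfrac1{90}\theta^\sigma.\qedhere
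\]
\end{proof}

\begin{proposition}\label{prop:key}
There are no limit solutions $F,F'$ with $\tp F'=(\tp F)^\sigma$.
\end{proposition}
\begin{proof}
Suppose that there are. We compare them with $G$ level by level.

\emph{Level two.} By (b), $\rho=F_2^{(0)}-G_2^{(0)}$ is bialternal, and $\rho^\sigma$ is independent of $X$. By Proposition \ref{prop:ecalle} and Lemma \ref{lem:conj}, $\exp(-\cD_\rho)F$ is again a limit solution. Its top is $\exp(-\cD_{\tp\rho})\tp F$, because $\tp$ is multiplicative and equivariant. Define $\rho'$ in the same way from $F'$. Since $\tp G_2$ is swap invariant, $\tp\rho'=(\tp\rho)^\sigma$. By Proposition \ref{prop:ecalle}(ii), the two new limit solutions still satisfy the hypothesis. We may thus assume that $F$, $F'$ and $G$ agree in levels at most two.

\emph{Level three.} Now $\chi=F_2^{(1)}-G_2^{(1)}$ is bialternal, with coefficients in $C_2^{\leq1}$. Define $\psi$ by $\cD_\psi=\cP\cD_\chi\cP^{-1}$. It has parity and starts with $\psi_2=\chi$. Since $p$ has level zero and is independent of $X$, the bimould $\psi$ has level three and $\psi_r\in C_r^{\leq1}\otimes\Q(Y_1,\dots,Y_r)$. By Proposition \ref{prop:ecalle}, $\cP^{-1}F$ and $\exp(-\cD_\chi)\cP^{-1}F$ are bisymmetral. Hence $\widetilde F=\exp(-\cD_\psi)F$ satisfies (a). Up to level four,
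\[
\widetilde F=F-\psi-\cD_\psi(\sgn X).
\]
The level three part of $\widetilde F-G$ vanishes in depths at most two. In depth three it is therefore bialternal and odd, hence zero by Lemma \ref{lem:inversion}. In particular $\psi_3=F_3^{(0)}-G_3^{(0)}$ lies in $C_3^{\leq1}$, and so $\widetilde F_4^{(0)}-F_4^{(0)}\in C_4^{\leq2}$.

\emph{Level four.} We work modulo functions independent of $X$. The products in the equations (a) of level four involve only components of level and depth at most three, and these agree for $\widetilde F$ and $G$. The level four part of $\widetilde F-G$ vanishes in depths one and two, because by (c) and parity its coefficients are even elements of $C^{\leq1}$, hence constant. In depth three it is then bialternal and odd, hence zero. So $\widetilde F_4^{(0)}-G_4^{(0)}$ is bialternal in $C_4/\Q$. By Proposition \ref{prop:class}(ii),
\[
[\tp F_4-\tp G_4]=0 .
\]

The same argument applies to $F'$ and gives $[(\tp F_4)^\sigma-\tp G_4]=0$. By Lemma \ref{lem:cycle}, $[\tp F_4-(\tp G_4)^\sigma]=0$. Subtracting and using \eqref{eq:defect}, we get $[\tp\theta]=0$. This contradicts Proposition \ref{prop:class}(i).
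\end{proof}

\begin{theorem}\label{thm:four}
A closed realization of depth $n$ with $\B_1=\K_q+\frac12\left(\frac1X+\frac1Y\right)$ exists if and only if $n\leq3$.
\end{theorem}
\begin{proof}
For $n\leq3$ use Corollary \ref{cor:kronecker}. Suppose that $\B$ is such a realization of depth four, and set $q=0$. We have $\K_0=-\frac14(\coth\frac X2+\coth\frac Y2)$. So $\B_r=\sum_if_i(X)g_i(Y)$ is a finite sum, where the $f_i$ are polynomials in functions $\coth(\ell(X)/2)$ and $1/\ell(X)$, and the $g_i$ are meromorphic. Choose the $f_i$ linearly independent. Since $\B_r$ is a power series, the $g_i$ are then holomorphic at $0$. For generic real $X$ put
\[
F_r(X,Y)=\lim_{t\to+\infty}4^r\,\B_r(-tX,4Y).
\]
This lies in $C_r[[Y_1,\dots,Y_r]]$. In the limit the divided differences in $X$ disappear and those in $Y$ are preserved, so (a) holds. A monomial of weight $k$ has parity $(-1)^k$, so $F$ has parity. Moreover $F_1=\sgn X-\coth2Y+\frac1{2Y}$, which gives (b).

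Let $\K_q(w_1)\cdots\K_q(w_r)|\beta_r$, with $\beta_r\in\Q[\GL_r(\Z)]$, be the sum of the terms of the closed formula for $\B_r$ in which all factors are $\K_q$. Since the weights add up to $r$, every other term has a factor equal to $1$, $1/X$ or $1/Y$, and its limit involves at most $r-1$ signs. As $4\K_0(-tX,4Y)$ tends to $\sgn X-\coth2Y$, condition (c) holds and
\[
\tp F_r=e(w_1)\cdots e(w_r)\,|\,\beta_r .
\]
The swap $\B^\sigma$ is also a closed realization with the same first component, and it gives a limit solution $F'$. Both $\K_q$ and $e$ are symmetric in $X$ and $Y$, so $\tp F'=(\tp F)^\sigma$. This contradicts Proposition \ref{prop:key}.
\end{proof}

We end with the classical equations. A bimould $\fz$ with $\fz_0=1$ and $\fz_r\in\Q[[X_1,\dots,X_r]]$ solves the \emph{regularized double shuffle equations} if $\fz^\sigma$ is symmetral and $\fc\,\fz$ is symmetril, for some bimould $\fc$ with constant components, $\fc_0=1$ and $\fc_1=0$. Let $W_r$ be the $\Q$-span of the $\GL_r(\Z)$-translates of the products
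\[
f_1(X_1)\cdots f_r(X_r),\qquad f_i\in\{\coth(X/2),\ 1/X,\ 1\}.
\]
The Bernoulli realization of \cite{GKZ} lies in these spaces.

\begin{theorem}\label{thm:bernoulli}
The regularized double shuffle equations up to depth four have no solution with $\fz_1=\frac1{2X}-\frac14\coth\frac X2$ and $\fz_r\in W_r$ for all $r\leq4$.
\end{theorem}
\begin{proof}
Suppose that $\fz$ is one. The odd part of $\fz_2$ is bialternal, hence zero by Proposition \ref{prop:ecalle}(ii). So the parts of $\fz$ and $\fc$ of the wrong parity begin in depth three, and discarding them leaves a solution up to depth four. We may therefore assume that $\fz$ and $\fc$ have parity. Let $\prod_i(-\frac14\coth\frac{X_i}2)\,|\,\beta_r$ be the sum of the terms with $r$ cotangents in a formula for $\fz_r$. The bimould $\fz^\sigma\fc\,\fz$ is symmetril and swap invariant. Taking the limit as in the previous proof, we obtain a limit solution $F$ with $\tp F_r=e(w_1)\cdots e(w_r)|\beta_r$.

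To construct $F'$, consider the multiplicative and $\GL_r(\Z)$-equivariant substitution
\[
\kappa\colon\quad\coth(X/2)\mapsto\coth(X/2)-\sgn Y,\qquad1/X\mapsto1/X,\qquad1\mapsto0
\]
on the factors $f_i$. We show that it is well defined on $W_r$ and creates no poles. For $f\in W_r$ and $n\in\Z^r$, let $f_{(n)}(z)$ be the homogeneous part of degree $-r$ of $f(2\pi in+z)$. For small generic $X$, consider the distribution in $Y\in\R^r$ given by
\[
\hat f(X,Y)=\sum_{n\in\Z^r}f_{(n)}(X-2\pi in)\,\exp(2\pi i\,n\cdot Y).
\]
The map $f\mapsto\hat f$ is multiplicative and equivariant. It sends the three basic functions to $2\exp(X\{Y\})/(\exp(X)-1)$, $1/X$ and $0$, where $\{Y\}$ is the fractional part. So $\hat f$ is piecewise smooth in $Y$, and $\kappa(f)=\lim_{t\to0^+}\hat f(X,tY)$ depends only on $f$.

If $f$ is holomorphic at $0$, it has no pole along any hyperplane through $0$, and neither has any $f_{(n)}(X-2\pi in)$. The poles of $\hat f$ along such hyperplanes are at most simple, and all Fourier coefficients of their residues vanish. Hence $\hat f$ and $\kappa(f)$ are holomorphic at $X=0$.

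Now apply $\kappa$ to the equations for $\fz$. It kills $\fc_r$ for $r\geq1$. It turns the divided differences of $\fz$ into those of $\kappa(\fz)$, since the basis dual to $X_i,X_j-X_i$ is $Y_i+Y_j,Y_j$. So $\kappa(\fz)$ is symmetril and $\kappa(\fz)^\sigma$ is symmetral. It follows that $F'_r(X,Y)=4^r\kappa(\fz_r)^\sigma(X,4Y)$ is a limit solution with $\tp F'=(\tp F)^\sigma$. This again contradicts Proposition \ref{prop:key}.
\end{proof}

\end{document}
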